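\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\ep}{\epsilon}
\newcommand{\htop}{h_{\rm top}}

\title{Sharp oscillation counts and topological entropy\\ for a singularly perturbed Nagumo-type equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $\ep^2u''+u(1-u)(u-a(s))=0$ with a stepwise weight $a$, and determine how many oscillations a bounded solution can make on each step. When $a$ alternates between $a_-<1/2<a_+$, the answer depends on whether the homoclinic loops of the two frozen equations overlap. If they do, we find the optimal range, of order $1/\ep$, in which the oscillations can be prescribed on all steps, and each choice gives exactly two solutions. For periodic $a$ we also compute the topological entropy up to an error $o(1)$. If the loops do not overlap, the number of oscillations and the entropy stay bounded as $\ep\to0$. This sharpens a theorem of Boscaggin, Dambrosio and Papini in the first case and corrects it in the second.
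\end{abstract}

\noindent{\footnotesize\textbf{AMS-Subject Classification.} 34C25; 34C28; 34C37; 37B40.}

\section{Introduction}

This paper concerns the entire solutions, with values in $[0,1]$, of
\begin{equation}\label{eq}
\ep^2u''+u(1-u)(u-a(s))=0,
\end{equation}
where $\ep>0$ and $a:\R\to(0,1)$ is piecewise constant.

For smooth weights, the stable layered solutions of \eqref{eq} were described by Angenent, Mallet-Paret and Peletier \cite{AMP}. Clusters of layers and spikes were analyzed in \cite{ACH,UNY}, and high-frequency chaotic solutions of slowly varying equations in \cite{FMT}. Boscaggin, Dambrosio and Papini \cite{BDP} considered weights alternating between two values $a_-<1/2<a_+$. Their main result \cite[Theorem 4.2]{BDP} asserts that, given $M$ and for $\ep$ small, any number of phase-plane turns between $1$ and $M$ can be prescribed on every third step.\footnote{Numbering and comments refer to the arXiv version of \cite{BDP}; we have not compared it with the journal version.} They state homoclinic and heteroclinic versions as well. They also note that linked twist maps \cite{MRZ} give further chaotic solutions when the two homoclinic loops overlap; see \cite{ZZ,CY} for other horseshoes produced by switching. These works on stepwise equations provide sufficient conditions for chaos, and hence lower bounds for the entropy.

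Our aim is to obtain conditions and bounds that match from both sides. Let $n_k$ be the number of critical points of a solution on the $k$-th step, and let $\ell_k$ be the length of that step. For an arbitrary step weight and every $\ep>0$, Theorem \ref{crit} gives a sufficient and a necessary condition for a sequence $n_k\ge2$ to occur. The two conditions differ only by an uncertainty of one unit in each $n_k$. For the weights of \cite{BDP}, let $z_\pm$ be the abscissae of the tips of the two loops. We prove the following dichotomy.
\begin{itemize}
\item If $z_+<z_-$, all sequences with $2\le n_k\le c\,\ell_k/\ep$ occur, each for exactly two solutions, and we identify the best constant $c$. There are corresponding homoclinic and heteroclinic solutions. If $a$ is periodic with $q$ steps per period, the Poincar\'e map on the set of all bounded solutions has entropy
\[
\htop(\ep)=\sum_{k=0}^{q-1}\log\frac{\Lambda\,\ell_k}{\ep}+o(1),
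\]
where $\Lambda=\Lambda(a_-,a_+)$ is the norm of an explicit integral operator.
\item If $z_+\ge z_-$, each $n_k$ is bounded independently of $\ep$, and for $z_+>z_-$ our bound is optimal up to an additive constant. For periodic $a$, the entropy stays between two positive constants.
\end{itemize}
In particular, the statement of \cite[Theorem 4.2]{BDP} holds if and only if $z_+<z_-$ (see Remark \ref{error}). When $a_+=1-a_-$, this condition reads $a_->5/16$. The bounded regime is akin to the examples of Rocha \cite{Ro} and of Hale and Salazar \cite{HS}, where a step coefficient keeps the number of Neumann solutions bounded as $\ep\to0$.

In the proofs, the unknowns are the energies of the solution on the steps. Existence and uniqueness then become a fixed point problem, in the spirit of the anti-integrable limit \cite{AA,Kn}. The upper bound for the entropy is harder, because orbits can meet tangentially or pass close to equilibria. We complexify the energies and count periodic solutions by Rouch\'e's theorem, an idea familiar from complex H\'enon-like maps \cite{Du}. A theorem of Katok turns this count into an entropy bound.

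Section \ref{s2} describes the frozen equations, and Section \ref{s3} contains three lemmas on the switched equation. The main theorems are stated and proved in Section \ref{s4}. The Appendix records the two general tools used for counting.

\section{The autonomous case}\label{s2}

For a constant $a\in(0,1)$, let $S(a)$ be the system
\[
x'=y,\qquad y'=-f_a(x),\qquad f_a(x)=x(1-x)(x-a),
\]
in the strip $\Sigma=[0,1]\times\R$. It conserves $\E_a=y^2/2+F_a(x)$, where $F_a(x)=\int_0^xf_a$, and
\begin{equation}\label{G}
\E_a-\E_b=(b-a)\,G(x),\qquad G(x)=\frac{x^2}2-\frac{x^3}3 .
\end{equation}
Since $G$ increases strictly on $[0,1]$, two different energy functions determine a point of $\Sigma$ up to the sign of $y$. The reflection $x\mapsto1-x$ exchanges $S(a)$ and $S(1-a)$.

The points $(0,0)$ and $(1,0)$ are saddles, with exponents $\sqrt a$ and $\sqrt{1-a}$. The center $(a,0)$ is surrounded by closed orbits, bounded by a \emph{loop}. For $a<1/2$ the loop is homoclinic to $(0,0)$, and its tip has abscissa
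\[
z_a=\tfrac13\Big(2+2a-\sqrt{2(1-2a)(2-a)}\Big).
\]
For $a>1/2$ it is homoclinic to $(1,0)$, with $z_a=1-z_{1-a}$. For $a=1/2$ it is a heteroclinic cycle. A nonconstant orbit that is not closed meets the $x$-axis at most once.

The period $P$ is an analytic function of the energy, up to and including the center, and $P'>0$. Indeed, Schaaf's theorem \cite{Sc} gives $P'>0$ on closed orbits if $5f''^2-3f'f'''>0$ where $f'>0$ and $ff''<0$ where $f'=0$. Both conditions hold for $f_a$. At the center one has the classical formula $P'=\pi(5f''^2-3f'f''')/(12f'^{\,7/2})>0$.

We can therefore label the closed orbits by $\nu=2/P$, the density in time of the zeros of $y$. This gives curves $\Gamma_a(\nu)$ for $0\le\nu\le\nu_a^*=\sqrt{a(1-a)}/\pi$, where $\nu=0$ is the loop and $\nu=\nu^*_a$ is the center. Let $[\alpha_a(\nu),\beta_a(\nu)]$ be the projection of $\Gamma_a(\nu)$ on the $x$-axis. Then $\alpha_a$ is strictly increasing and $\beta_a$ is strictly decreasing. If $0<\nu<\nu_a^*$ and $y$ has $n$ zeros in a half-open time interval of length $T$, then
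\begin{equation}\label{count}
|\nu T-n|<1 .
\end{equation}

For $a<b$ define
\[
\cA(a,b)=\big\{(\nu,\nu')\in[0,\nu_a^*]\times[0,\nu_b^*]:\ \alpha_a(\nu)<\alpha_b(\nu')<\beta_a(\nu)<\beta_b(\nu')\big\},
\]
and let $\cB(a,b)$ be the compact set defined by the corresponding weak inequalities. For $a>b$, exchange the two coordinates. The set $\cA(a,b)$ is relatively open in $[0,\infty)^2$. By strict monotonicity, $\cB(a,b)\setminus\cA(a,b)$ has measure zero.

\begin{lemma}\label{inter}
If $\Gamma_a(\nu)$ meets $\Gamma_b(\nu')$, then $(\nu,\nu')\in\cB(a,b)$. If $(\nu,\nu')\in\cA(a,b)$, the two curves meet transversally at exactly two points $(x,\pm y)$, with $0<x<1$ and $y>0$.
\end{lemma}

\begin{proof}
Let $a<b$, and write the curves as $y^2=Q_a(x)$ and $y^2=Q_b(x)$. On $[0,1]$, each $Q$ is positive between its turning points and negative outside them. By \eqref{G}, $Q_b-Q_a$ is strictly increasing.

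If the curves meet above $x_0$, then $\alpha_b\le x_0\le\beta_a$. Moreover $Q_b<Q_a$ to the left of $x_0$, which forces $\alpha_a\le\alpha_b$. Likewise $\beta_a\le\beta_b$.

Under the strict inequalities, $Q_b-Q_a$ is negative at $\alpha_b$ and positive at $\beta_a$, so its only zero lies between them. The Jacobian of $(\E_a,\E_b)$ is $\pm(b-a)x(1-x)y$, which does not vanish there.
\end{proof}

Now fix $a\ne1/2$ and a saddle $o$ with exponent $\mu_o$, and put $h=\E_a(o)-\E_a$. The Birkhoff normal form converges in one degree of freedom \cite{Mo,Ve}. Thus there are analytic coordinates $(A,B)$ on a small box $V$ centered at $o$ in which
\[
AB=h,\qquad A'=\mu(h)A,\qquad B'=-\mu(h)B,
\]
with $\mu$ analytic and $\mu(0)=\mu_o$. (The normalization $AB=h$ is obtained by multiplying $A$ by a function of $h$.)

Suppose that $o$ lies on the loop, and that an orbit goes from $p\in V$ to $\tilde p\in V$ in time $t$, making one excursion along the loop. The quantity $e^{\mu(h)t}A(p)B(\tilde p)$ does not change when $p$ or $\tilde p$ slides along the orbit. It is therefore an analytic function of $h$, nonzero at $h=0$, and we call it $1/g(h)$. An arc with $j$ excursions then satisfies
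\begin{equation}\label{exc}
A(\tilde p)=\big(h\,g(h)\big)^j\,e^{\mu(h)t}A(p).
\end{equation}
For the other saddle the same formula holds with $j=0$. In particular, near the loop,
\begin{equation}\label{period}
P=-\frac{\log (h\,g(h))}{\mu(h)} .
\end{equation}
We shall use the following direct consequences of these formulas.
\begin{itemize}
\item[(P1)] If $o$ is on the loop, closed orbits satisfy $\log(1/h)=2\mu_o/\nu+O(1)$. The energy of $\Gamma_a(\nu)$ is a Lipschitz function of $\nu\in[0,\nu_a^*]$.
\item[(P2)] If $p\in V$ and $|p-o|^2=O(|h|)$, then $|A|\asymp|B|\asymp|h|^{1/2}$. The orbit of $p$ leaves $V$, in either direction of time, after a time $(2\mu_o)^{-1}\log(1/|h|)+O(1)$.
\item[(P3)] If $p\in V\cap\Sigma$ and $x$ is moving towards $o$, then $|B|\asymp|p-o|$. The orbit entered $V$ a time $\mu_o^{-1}\log(1/|p-o|)+O(1)$ earlier.
\item[(P4)] An arc outside the loop that stays in $\Sigma$ for a long time $T$ has $|h|\le e^{-cT}$ for one of the two saddles.
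\end{itemize}

\section{Technical lemmas}\label{s3}

Let $a(s)=a_k$ on the \emph{step} $J_k=[s_k,s_{k+1})$, where $a_k\in(0,1)$, $a_k\ne a_{k+1}$, and $s_k\to\pm\infty$ as $k\to\pm\infty$. Set
\[
\ell_k=s_{k+1}-s_k,\qquad t_k=s_k/\ep,\qquad T_k=\ell_k/\ep .
\]
Unless another domain is given, a \emph{solution} is a $C^1$, piecewise $C^2$ solution of \eqref{eq} on $\R$ with $0\le u\le1$. Nonconstant solutions satisfy $0<u<1$. All bounded entire solutions are of this kind, since $u''$ is positive where $u>1$ and negative where $u<0$.

The function $x(t)=u(\ep t)$ solves $S(a_k)$ on $[t_k,t_{k+1}]$, with some energy $E_k$. We call $p_k=(x(t_k),x'(t_k))$ the $k$-th \emph{junction}, and we write $n_k(u)$ for the number of zeros of $u'$ in $J_k$.

In the rest of this section we assume, as in \cite{BDP}, that
\begin{equation}\label{H}
a_k=a_-\ \ (k\text{ even}),\qquad a_k=a_+\ \ (k\text{ odd}),\qquad a_-<\tfrac12<a_+,\qquad \delta=\inf_k\ell_k>0 .
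\end{equation}
We abbreviate the subscripts $a_\pm$ to $\pm$, and write $\cA=\cA(a_-,a_+)$ and $\cB=\cB(a_-,a_+)$. Note that $(0,0)\in\cA$ if and only if $z_+<z_-$. The letters $c,C$ denote positive constants independent of $\ep$.

\subsection{An obstruction to oscillations}

Define
\[
\kappa_k=\sqrt{\frac{1-a_+}{1-a_-}},\quad \kappa_k'=\sqrt{\frac{1-a_+}{a_-}}\quad(k\text{ odd}),\qquad
\kappa_k=\sqrt{\frac{a_-}{a_+}},\quad \kappa_k'=\sqrt{\frac{a_-}{1-a_+}}\quad(k\text{ even}).
\]

\begin{lemma}\label{obs}
Let $k$ be odd, and let a solution lie on $\Gamma_+(\nu)$ during $J_k$, with $\nu>0$. Let $p=(x,y)$ be $p_k$ or $p_{k+1}$, and let $T$ be $T_{k-1}$ or $T_{k+1}$, respectively.
\begin{enumerate}
\item If $x\ge x^*>z_-$, then $T\le\kappa_k/\nu+C$, where $C$ depends only on $a_\pm$ and $x^*$.
\item If $z_+=z_-$, then $T\le\kappa_k'/\nu+C$, where $C$ depends only on $a_\pm$.
\end{enumerate}
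The same holds for even $k$ and $\Gamma_-(\nu)$, with $x\le x^*<z_+$ in the first statement.
\end{lemma}

\begin{proof}
Put $h=F_+(1)-\E_+(p)>0$ and $h'=F_-(1)-\E_-(p)$. By \eqref{G},
\begin{equation}\label{hh}
h'-h=\tfrac16(a_+-a_-)(1+2x)(1-x)^2 .
\end{equation}
Also $y^2\le2(F_+(1)-F_+(x))\le C(1-x)^2$. Hence $h'\ge h$ and $|p-(1,0)|^2\le Ch'$.

If $x\ge x^*$, then $\E_-(p)\ge F_-(x^*)>0$. The orbit of $S(a_-)$ through $p$ therefore stays away from the origin, and it leaves $\Sigma$ through $x=0$ in both directions of time. By (P2) and (P1), it does so within a time
\[
\frac{\log(1/h')}{2\sqrt{1-a_-}}+C\le\frac{\log(1/h)}{2\sqrt{1-a_-}}+C\le\frac{\kappa_k}{\nu}+C .
\]
The solution remains in $\Sigma$, so the first statement follows.

Let $z_+=z_-=z$, and fix $x^*\in(z,1)$. Since $\kappa_k<\kappa_k'$, we may assume $z<x<x^*$. Then
\[
\E_-(p)\ge F_-(x)\ge c(x-z),\qquad h\le F_+(z)-F_+(x)\le C(x-z),
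\]
so $\E_-(p)\ge ch$. Moreover $h'\ge c$ by \eqref{hh}. We apply (P2) at the point where the orbit crosses $x=0$, and find that the exit time is at most $\log(1/h)/(2\sqrt{a_-})+C\le\kappa_k'/\nu+C$. Even indices follow by reflection.
\end{proof}

\subsection{Stable and unstable manifolds}

The next lemma is standard; compare \cite[Proposition 3.4]{BDP}. It has three analogues, obtained by reflection and by time reversal.

\begin{lemma}\label{tail}
There are $\eta,c>0$ with the following property. For every $k$ and $\xi\in(0,\eta]$, the rescaled equation has exactly one solution on $[t_k,\infty)$ with $x(t_k)=\xi$ and $0\le x\le\eta$. It satisfies $x'<0$ and $(x,x')\to(0,0)$. The function $Y_k(\xi)=-x'(t_k)$ is continuous, and $c\xi\le Y_k(\xi)\le\xi$.
\end{lemma}

\begin{proof}
Choose $\eta$ and $c$ so that $f_\pm'\le-c^2$ on $[0,\eta]$. Then $\xi e^{-(t-t_k)}\le\xi e^{-c(t-t_k)}$ are a lower and an upper solution. There is a solution between them, and it is convex. The positive part of the difference of two solutions is convex, bounded and zero at $t_k$, so it vanishes. This proves uniqueness, and continuity follows by compactness.
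\end{proof}

\subsection{Counting periodic solutions}

Assume now that $(\ell_k)$ has an even period $q$; constants may depend on the $\ell_k$. Fix a large integer $n_*$, to be specified in the proof below. Given a solution, we call $J_k$ \emph{fast} if the orbit on it is $\Gamma_{a_k}(\nu)$ with $\nu T_k\ge n_*$, and \emph{slow} otherwise. Each step receives a \emph{symbol}.
\begin{itemize}
\item For a fast step, the symbol is the number $m_k$ of minima ($k$ even) or maxima ($k$ odd) of $u$ in $J_k$. If the orbit is the center, we put $m_k=\lfloor\nu T_k/2\rfloor$. In all cases $|\nu T_k-2m_k|<2$.
\item For a slow step, (P1) and (P4) show that $E_k$ is within $e^{-c/\ep}$ of the energy of one saddle. That saddle is the symbol.
\end{itemize}
We also record the sign $\sigma_k$ of $u'(s_k)$, with $\sigma_k=+$ if $u'(s_k)=0$. Let $\cC$ be a compact subset of $\cA\cap(0,\infty)^2$. A junction is \emph{good} if both adjacent steps are fast and their two numbers $2m_i/T_i$, with the even index first, form a point of $\cC$.

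\begin{lemma}\label{key}
There is $C_0\geq1$, independent of $\cC$, such that the following holds for $\ep<\ep(\cC)$ and all $N\ge1$. The number of solutions of period $N(s_q-s_0)$ with given symbols and signs is at most $C_0^{\,b}$, where $b$ is the number of junctions in this period that are not good.
\end{lemma}

\begin{proof}
Fix a reference solution with the given data, and denote its energies by $E_k^0$. By \eqref{G}, a solution with the same data is determined by its energies. By (P1), these satisfy $E_k=E_k^0+O(\ep)$. Let $\hat D_k$ be the closed complex disc with center $E_k^0$ and radius $\ep^{3/4}$.

For each $k$ we construct a closed disc $D_k$, a holomorphic map $w\mapsto E_k(w)$ from $D_k$ to $\hat D_k$, and a holomorphic function $\Theta_k(E_{k-1},w,E_{k+1})$ on $\hat D_{k-1}\times D_k\times\hat D_{k+1}$, such that:
\begin{itemize}
\item[(a)] every solution with the given data has $E_k=E_k(w)$ for some $w\in D_k$ at which $\Theta_k=0$;
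\item[(b)] $\Theta_k\ne0$ whenever $w\in\partial D_k$;
\item[(c)] as a function of $w$, $\Theta_k$ has at most $C$ zeros, with $C$ independent of $\cC$, and it has exactly one zero if $p_k$ and $p_{k+1}$ are both good.
\end{itemize}
Each junction belongs to two steps, so Lemma \ref{rouche} then gives the result with $C_0=C^2$. By reflection, it is enough to treat even $k$.

We begin with two remarks on fast steps. If $n_*$ is large, Lemma \ref{obs} shows that both junctions have abscissa in $[z_+/2,z_-]$, where $G'\neq0$. By \eqref{G}, these abscissae are holomorphic functions of the energies, and they vary by $O(\ep^{3/4})$ on our discs. Next, for $p$ on a closed orbit and different from its left turning point, let $\tau(p)\in(-P/2,P/2)$ be the signed time from $p$ to the right turning point. This function is analytic and odd in $y$. Whenever it is defined at both junctions,
\begin{equation}\label{phase}
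T_k-m_kP(E_k)=\tau(p_k)-\tau(p_{k+1}).
\end{equation}

\smallskip
\emph{Case 1: both junctions are good.} Put $w=T_k-m_kP(E_k)$. Since $P'\ne0$ and $m_k\asymp1/\ep$, this defines $E_k(w)=E_k^0+O(\ep)$ holomorphically on any fixed disc. By transversality, $p_k$ and $p_{k+1}$ are holomorphic functions of the energies, the branches being selected by the signs. The values of $\tau$ at these points are bounded by a constant depending on $\cC$. Take
\[
\Theta_k=w-\tau(p_k)+\tau(p_{k+1})
\]
on a disc centered at $0$ whose radius exceeds twice that constant. Rouch\'e's theorem gives exactly one zero.

\smallskip
In the remaining cases the constants do not depend on $\cC$. Fix a small $\nu_0>0$ with $\alpha_-(2\nu_0)<z_+/4$.

\smallskip
\emph{Case 2: $J_k$ is fast and $2m_k/T_k\le\nu_0$.} The junctions lie in the compact set of points of the curves $\Gamma_-(\nu)$, $0\le\nu\le2\nu_0$, with $x\ge z_+/2$. The function $\tau$ is analytic near this set. Being even in $y$, $\tau^2$ is an analytic function of $(x,E)$. It extends to a fixed complex neighborhood, where $|\tau^2|<R^2/9$ for some $R$. With $w$ as in Case 1, take $D_k=\{|w|\le R\}$ and
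\[
\Theta_k=\prod_{\pm,\pm}\big(w\pm\tau(p_k)\pm\tau(p_{k+1})\big).
\]
This is a polynomial in $w$, $\tau(p_k)^2$ and $\tau(p_{k+1})^2$. Property (a) follows from \eqref{phase}. Deforming $\tau$ to $0$ shows that there are four zeros in $D_k$ and none on its boundary.

It remains to define $E_k(w)$. By \eqref{period}, if $\nu_0$ is small, $\log h$ is a holomorphic function of $P$, with bounded derivative, within distance $1$ of the half-line $[1/\nu_0,\infty)$. We choose $n_*$ so large that $|P-T_k/m_k|\le R/m_k\le1$ on $D_k$. Then $E_k(w)$ is holomorphic, and it varies by at most $Ce^{-cT_k/m_k}/m_k\le C\ep$.

\smallskip
\emph{Case 3: $J_k$ is fast and $2m_k/T_k>\nu_0$.} Here the orbit may be close to the center. For $p$ inside the loop, let $x(\cdot\,;p)$ be the solution of $S(a_-)$ starting at $p$, let $P$ be its period, and set
\[
Z(p)=\int_0^1x(sP;p)\,e^{2\pi is}\,ds,\qquad X=\operatorname{Re}Z,\qquad r=|Z| .
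\]
The function $Z$ is real-analytic, also at the center. We have $X=r\cos\theta$, where $\theta$ is the angle variable measured from the right turning point. Since $x$ is monotone between turning points, $r$ vanishes only at the center. The function $r^2$ depends only on $E$. Restricting it to the line $x=a_-$ shows that it is analytic in $E$, with a simple zero at the center. Finally, $X$ is even in $y$, so it is analytic in $(x,E)$.

Put $w=2\pi(T_k/P(E_k)-m_k)$. This defines $E_k(w)=E_k^0+O(\ep)$ for $|w|\le8$. A real solution has $|w|<2\pi$, and along it $\theta$ increases by $w$ modulo $2\pi$. Writing $X_i=X(p_i)$, we see that it gives a zero of
\[
\Theta_k=r^2\sin^2w-X_k^2-X_{k+1}^2+2X_kX_{k+1}\cos w .
\]
Let $r_0,w_0,X_i^0$ be the values for the reference solution. Then $|X_i^0|\le r_0$ and
\[
X_i=X_i^0+O(\ep^{3/4}),\qquad r^2=r_0^2+\ep\gamma\,(w-w_0)+O(\ep^2).
\]
The coefficient $\gamma$ is bounded. It is bounded away from zero when $r_0$ is small, because $P'\neq0$ at the center. Hence $\Theta_k/(r_0^2+\ep)$ differs by $O(\ep^{1/4})$ from a function
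\[
(c_0+c_1w)\sin^2w+c_2+c_3\cos w,\qquad |c_i|\le C,\quad |c_0|+|c_1|\ge1/C,
\]
whose coefficients depend only on the reference solution. These functions form a compact family that does not contain $0$. So, with uniform constants, each of them has modulus at least $c$ on some circle $|w|=R'\in[7,8]$ and has at most $C$ zeros inside it. We take $D_k=\{|w|\le R'\}$ and apply Rouch\'e's theorem.

\smallskip
\emph{Case 4: $J_k$ is slow, with symbol $o$.} We use the variable $w=h=\E_-(o)-E_k$ and the disc $D_k=\{|h|\le\ep\}$. Let $\Psi^t$ be the flow of $S(a_-)$. Let $W^s$ and $W^u$ be the compact sets of points whose forward, respectively backward, orbit stays in $\Sigma$ and tends to $o$. As $\ep\to0$, the distances from $p_k$ to $W^s$ and from $p_{k+1}$ to $W^u$ tend to zero uniformly.

The polynomial map $\Pi=(\E_-,\E_+):\mathbb C^2\to\mathbb C^2$ is proper, and its fibers have at most six points. Hence each point of $W^s$ has a complex neighborhood $U$ with two properties. First, $\Pi$ is a finite branched covering from $U$ onto a bidisc. Second, for some $t\ge0$, $\Psi^t(U)$ lies in a fixed complex neighborhood of $V$ on which $A$ and $B$ are bounded, and the real points of $U$ are sent into $V$. Let $U'\subset U$ be the preimage of the concentric bidisc of half the size. Cover $W^s$ by finitely many sets $U'$. In the same way cover $W^u$ by sets $\tilde U'\subset\tilde U$, using backward times $\tilde t$.

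For $p\in U$ and $\tilde p\in\tilde U$, both of energy $E_k$, put
\[
\vartheta_j(p,\tilde p)=\big(h\,g(h)\big)^jA(\Psi^tp)\,B(\Psi^{-\tilde t}\tilde p)-h\,e^{-\mu(h)(T_k-t-\tilde t)} ,
\]
where $0\le j\le n_*$, and $j=0$ if $o$ is not on the loop. A slow arc makes at most $n_*$ excursions. Multiplying \eqref{exc} by $B$ at the endpoint shows that $\vartheta_j(p_k,p_{k+1})=0$ for some $j$.

Define $\Theta_k$ as the product of the numbers $\vartheta_j(p,\tilde p)$ over
\begin{itemize}
\item all $j$;
\item all pairs $(U,\tilde U)$ such that some solution with the given data has $p_k\in U'$ and $p_{k+1}\in\tilde U'$;
\item all $p\in U\cap\Pi^{-1}(E_k,E_{k-1})$ and $\tilde p\in\tilde U\cap\Pi^{-1}(E_k,E_{k+1})$, with multiplicity.
\end{itemize}
The number of factors is bounded. A product over the fibers of a finite covering is holomorphic. So $\Theta_k$ is holomorphic and bounded by $C$ for $E_{k\pm1}\in\hat D_{k\pm1}$ and $|h|<\rho$, with $\rho>0$ independent of $\ep$. Property (a) holds by construction.

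On $|h|=\ep$, the identity $AB=h$ gives $|A|,|B|\ge c\ep$. Thus
\[
|\vartheta_j|\ge c\,\ep^{j+2}-e^{-c/\ep},
\]
and $|\Theta_k|\ge\ep^{C}$ there. This is (b). Finally, suppose that $\Theta_k$ has $d$ zeros in $D_k$. Dividing by the corresponding Blaschke factors of the disc $|h|<\rho$ gives $|\Theta_k|\le C(C\ep)^d$ on $|h|=\ep$. Hence $d$ is bounded, which is (c).
\end{proof}

\section{Main results}\label{s4}

Given an integer $n_k\ge2$, set
\[
\cN_k=\Big[\frac{n_k-1}{T_k},\frac{n_k+1}{T_k}\Big].
\]
The first theorem requires neither \eqref{H} nor smallness of $\ep$.

\begin{theorem}\label{crit}
Let $a$ be any step weight as in Section \ref{s3}, let $\ep>0$, and let $n_k\ge2$ for all $k\in\mathbb Z$.
\begin{enumerate}
\item If $\cN_{k-1}\times\cN_k\subset\cA(a_{k-1},a_k)$ for all $k$, then for each sign $\sigma$ there is a solution with $n_k(u)=n_k$ for all $k$ and $\sigma u'(s_0)>0$.
\item If $\cN_{k-1}\times\cN_k$ does not meet $\cB(a_{k-1},a_k)$ for some $k$, then no solution has both $n_{k-1}(u)=n_{k-1}$ and $n_k(u)=n_k$.
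\end{enumerate}
\end{theorem}

From now on we assume \eqref{H}. The next two theorems deal with overlapping loops. In that case the number
\[
\nu^\sharp=\sup\{c:[0,c]^2\subset\cA\}
\]
is positive. It is the first value of $\nu$ at which one of the inequalities $\alpha_-(\nu)<z_+$, $\alpha_+(\nu)<\beta_-(\nu)$, $z_-<\beta_+(\nu)$ fails.

\begin{theorem}\label{linked}
Let $z_+<z_-$ and let $\cC\subset\cA$ be compact. There is $\ep^*=\ep^*(a_\pm,\delta,\cC)>0$ such that, for $\ep<\ep^*$ and every sequence of integers $n_k\ge2$ with
\begin{equation}\label{adm}
\Big(\frac{n_k}{T_k},\frac{n_{k\pm1}}{T_{k\pm1}}\Big)\in\cC\qquad\text{for even }k,
\end{equation}
exactly two solutions satisfy $n_k(u)=n_k$ for all $k$, one for each sign of $u'(s_0)$. If $(\ell_k)$ and $(n_k)$ have a common even period $q$ and $n_0+\dots+n_{q-1}$ is even, both solutions have period $s_q-s_0$.

In particular, for small $\ep$, all sequences with $2\le n_k\le c\,\ell_k/\ep$ occur if $c<\nu^\sharp$, and not all of them occur if $c>\nu^\sharp$.
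\end{theorem}

A turn in the sense of \cite[Remark 3.2]{BDP} accounts for two zeros of $u'$. Taking all $n_k$ even, we thus recover \cite[Theorem 4.2]{BDP} for overlapping loops, now with control on every step, with uniqueness, and in the optimal range. Let $o_k=(0,0)$ for even $k$ and $o_k=(1,0)$ for odd $k$.

\begin{theorem}\label{conn}
Let $z_+<z_-$, let $\cC\subset\cA$ be compact, and let $\ep$ be small in terms of $a_\pm,\delta,\cC$. Take $i<j$ and integers $n_k\ge2$ for $i<k<j$. Put $n_i=n_j=0$, and assume \eqref{adm} for all adjacent indices in $[i,j]$. Then for each sign $\sigma$ there is a solution with $\sigma u'(s_{i+1})>0$ such that:
\begin{enumerate}
\item $(u,u')$ tends to $o_i$ at $-\infty$ and to $o_j$ at $+\infty$;
\item $u'$ has exactly $n_k$ zeros in $J_k$ for $i<k<j$, at most one in each of $J_i$ and $J_j$, and no others.
\end{enumerate}
\end{theorem}

We turn to loops that do not overlap. Put $L_k=\max\{\ell_{k-1},\ell_{k+1}\}$. The steps with $k\equiv1\pmod3$ are those on which turns are prescribed in \cite{BDP}.

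\begin{theorem}\label{unlinked}
Let $z_+\ge z_-$. There is $C=C(a_\pm)$ such that the following holds for $\ep$ small in terms of $a_\pm$ and $\delta$.
\begin{enumerate}
\item If $z_+>z_-$, every nonconstant solution satisfies
\[
n_k(u)\le\frac{\kappa_k\ell_k}{L_k-C\ep}+1\qquad\text{for all }k .
\]
If $z_+=z_-$, the same bound holds with $\kappa_k'$ in place of $\kappa_k$.
\item Suppose that for each $k\equiv1\pmod 3$ an integer $n_k$ is given with
\[
2\le n_k\le\frac{\kappa_k\ell_k}{L_k+C\ep}-1 .
\]
Then some solution has $n_k(u)=n_k$ for all these $k$.
\end{enumerate}
\end{theorem}

Finally, let $(\ell_k)$ have an even period $q$. Let $K_\ep$ be the compact set of the points $p_0$ of all solutions, and let $\htop(\ep)$ be the topological entropy on $K_\ep$ of the Poincar\'e map $p_0\mapsto p_q$. For a bounded measurable set $\cC\subset[0,\infty)^2$, let $\cK_\cC$ be the integral operator on $L^2(0,\infty)$ whose kernel is the indicator function of $\cC$. Put $\Lambda=\|\cK_\cA\|$.

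\begin{theorem}\label{entropy}
If $z_+<z_-$, then $\Lambda>0$ and
\begin{equation}\label{ent}
\htop(\ep)=\sum_{k=0}^{q-1}\log\frac{\Lambda\,\ell_k}{\ep}+o(1)\qquad\text{as }\ep\to0 .
\end{equation}
If $z_+\ge z_-$, then $q\log\frac{1+\sqrt5}2\le\htop(\ep)\le C$ for all small $\ep$.
\end{theorem}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{crit}]
If $2\le n_k(u)<\infty$, the orbit on $J_k$ is closed, and by \eqref{count} its label $\nu_k$ lies in $\cN_k$. Consecutive orbits meet, so the second statement follows from Lemma \ref{inter}.

For the first, set $\sigma_0=\sigma$ and $\sigma_{k+1}=(-1)^{n_k}\sigma_k$. Given $(\nu_k)\in\prod_k\cN_k$, let $p_k$ be the point of $\Gamma_{a_{k-1}}(\nu_{k-1})\cap\Gamma_{a_k}(\nu_k)$ whose ordinate has sign $\sigma_k$. On $\Gamma_{a_k}(\nu_k)$, let $\theta_k/\nu_k$ be the time from $p_k$ to the next turning point. Let $\tilde\theta_k/\nu_k$ be the time elapsed at $p_{k+1}$ since the previous turning point. Both $\theta_k$ and $\tilde\theta_k$ lie in $(0,1)$ and depend continuously on $\nu_{k-1},\nu_k,\nu_{k+1}$.

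By the choice of signs, there is an arc from $p_k$ to $p_{k+1}$ with exactly $n_k$ turning points. Its duration is $(n_k-1+\theta_k+\tilde\theta_k)/\nu_k$. These arcs form a solution precisely when
\begin{equation}\label{fix}
\nu_k=\frac{n_k-1+\theta_k+\tilde\theta_k}{T_k}\qquad\text{for all }k .
\end{equation}
The right-hand side is a continuous self-map of the compact convex set $\prod_k\cN_k$, with the product topology. It has a fixed point by the Schauder--Tychonoff theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linked}]
For small $\ep$, the rectangles formed by adjacent intervals $\cN_k$ lie in a fixed compact set $\cC'\subset\cA$. Theorem \ref{crit} gives the two solutions. Conversely, any solution with these numbers $n_k$ has $\nu_k\in\cN_k$ and, by Lemma \ref{inter}, has no junction on the $x$-axis. It is therefore a fixed point of \eqref{fix} for one of the two signs.

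For even $k$, each of $\theta_k,\tilde\theta_k$ equals $\nu_k|\tau|$ or $1-\nu_k|\tau|$, according to the signs. Here $\tau$ is the time from the junction to the right turning point. For odd $k$ the same holds with the left turning point. By transversality, $|\tau|$ is a smooth function of the two energies over $\cC'$. This remains true at $\nu=0$, because the turning point in question then becomes the tip of the loop, which is not an equilibrium. By (P1), $\theta_k$ and $\tilde\theta_k$ are uniformly Lipschitz in the labels. So the map in \eqref{fix} has Lipschitz constant at most $C\ep/\delta$ in the supremum norm, and its fixed point is unique for small $\ep$. Periodicity follows from uniqueness.

If $c<\nu^\sharp$, take $\cC=[0,c]^2$. If $c>\nu^\sharp$, the strict monotonicity of $\alpha_\pm$ and $\beta_\pm$ shows that $[0,c]^2\setminus\cB$ has interior points. The second part of Theorem \ref{crit} then excludes some pair $(n_0,n_1)$ for each small $\ep$.
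\end{proof}

\begin{proof}[Proof of Theorem \ref{conn}]
For $i<k<j$ we keep the unknowns $\nu_k$ and the equations \eqref{fix}, with $\sigma_{i+1}=\sigma$. We describe the step $J_j$ for even $j$. Odd $j$, and the step $J_i$, are treated by reflection and time reversal.

The new unknown is $\lambda_j\in[T_j-C_1,T_j+C_1]$, with $C_1$ chosen below. Put
\[
\xi=e^{-\sqrt{a_-}\,\lambda_j},\qquad p_{j+1}=(\xi,-Y_{j+1}(\xi)),\qquad E_j=\E_-(p_{j+1})=O(\xi^2).
\]
For small $\ep$, $E_j$ is close to the energy of the loop. By \eqref{adm} and transversality, the energies $E_{j-1},E_j$ and the sign $\sigma_j$ still define a junction $p_j$ continuously.

Follow the orbit from $p_j$ to $p_{j+1}$, passing through the right turning point if $\sigma_j=+$. By (P3), this takes a time $\lambda_j+R_j$. The remainder $R_j$ is continuous in the unknowns and, for small $\ep$, bounded by a constant depending only on $a_\pm$ and $\cC$. Let $C_1$ be this constant, and add the equation $\lambda_j=T_j-R_j$.

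We obtain a continuous self-map of a finite product of intervals. Brouwer's theorem gives a solution on $[t_i,t_{j+1}]$, and Lemma \ref{tail} continues it monotonically to the saddles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unlinked}]
1. If $n_k(u)\ge2$, the orbit on $J_k$ is $\Gamma_{a_k}(\nu)$ for some $\nu>0$. If $z_+>z_-$, apply Lemma \ref{obs} at both ends of $J_k$, with $x^*=z_+$ for odd $k$ and $x^*=z_-$ for even $k$. This gives $L_k/\ep\le\kappa_k/\nu+C$. For small $\ep$ the orbit is therefore not the center, and $n_k(u)-1\le\nu T_k$ yields the bound. If $z_+=z_-$, use the second part of the lemma.

2. We follow the route through the phase plane proposed in \cite{BDP}. Call $k$ \emph{active} if $k\equiv1\pmod3$, and \emph{passive} otherwise. For active $k$ the unknown is $\nu_k\in\cN_k$. For passive $k$ consider the saddle of $S(a_k)$ that is not on the loop, and let $\mu_k$ be its exponent. The unknown is $\lambda_k\in[T_k-C_1,T_k+C_1]$, and $E_k$ is the energy of that saddle minus $h_k=e^{-2\mu_k\lambda_k}$.

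Two passive steps meet at each $t_{3j}$. The levels $\E_-=F_-(1)$ and $\E_+=0$ cross transversally at two points, with
\[
G(x)=\frac{1-2a_-}{12(a_+-a_-)}\in\Big(0,\frac16\Big).
\]
Let $p_{3j}$ be the nearby intersection of the levels $E_{3j-1}$ and $E_{3j}$, with $y>0$ for even $j$ and $y<0$ for odd $j$.

Let $k$ be active and, by symmetry, odd. Put $h_k=F_+(1)-E_k$. By (P1) and the upper bound on $n_k$,
\[
\log\frac1{h_k}\ge\frac{2\sqrt{1-a_+}\,T_k}{n_k+1}-O(1)\ge2\sqrt{1-a_-}\,(T_{k\pm1}+C)-O(1).
\]
If $C$ is large compared with $C_1$, the ratios $h_k/h_{k\pm1}$ are therefore as small as we wish. Then \eqref{hh} defines an abscissa with $(1-x)^2\asymp h_{k\pm1}$, at which
\[
y^2=2\big(F_+(1)-F_+(x)-h_k\big)\asymp h_{k\pm1}.
\]
This defines $p_k$ and $p_{k+1}$, whose ordinates we choose with signs $+$ and $(-1)^{n_k}$.

By (P2), the arc joining the two junctions of a passive step lasts $\lambda_k+R_k$. Here $R_k$ is continuous and bounded by a constant depending only on $a_\pm$. Let $C_1$ be this constant. We impose $\lambda_k=T_k-R_k$ on passive steps and \eqref{fix} on active steps. The Schauder--Tychonoff theorem again gives a solution.
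\end{proof}

\begin{proof}[Proof of Theorem \ref{entropy}]
Let $z_+<z_-$. Then $\cA$ has interior points, so $\Lambda>0$. Let $\cC\subset\cA\cap(0,\infty)^2$ be a finite union of closed rectangles. We can make the area $|\cB\setminus\cC|$ arbitrarily small, and then $\cK_\cC$ is close to $\cK_\cA$ in the Hilbert--Schmidt norm.

\emph{Lower bound.} Let $M_k$ be the $0$--$1$ matrix of the pairs $(n_{k-1},n_k)$ allowed by \eqref{adm}. For small $\ep$, every allowed sequence occurs, by Theorem \ref{crit}. On the corresponding solutions $|u'(s_k)|$ is bounded away from zero. Their initial data thus form a compact invariant set, on which the numbers $n_k(u)$ are continuous and define a factor map onto a subshift of finite type. Hence $\htop(\ep)$ is at least the logarithm of the spectral radius of $M_0\cdots M_{q-1}$.

As $\ep\to0$, the step kernels $M_k(\lfloor T_{k-1}\nu\rfloor,\lfloor T_k\nu'\rfloor)$ converge in $L^2$ to the kernels of $\cK_\cC$ and $\cK_\cC^*$, alternately. The spectral radius is continuous on compact operators, so that of $M_0\cdots M_{q-1}$ equals $T_0\cdots T_{q-1}(\|\cK_\cC\|^q+o(1))$. Letting $\cC$ exhaust $\cA$ gives the lower bound in \eqref{ent}.

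\emph{Upper bound.} Let $W_k$ be the matrix indexed by the symbols of $J_{k-1}$ and $J_k$ whose entries are $2$ for good pairs, $2C_0$ for the other pairs that occur for some solution, and $0$ otherwise. The factor $2$ accounts for the sign $\sigma_k$. By Lemma \ref{key}, there are at most $\operatorname{tr}\,(W_0\cdots W_{q-1})^N$ solutions of period $N(s_q-s_0)$.

Extend the Poincar\'e map from a neighborhood of $K_\ep$ to a smooth diffeomorphism of the sphere, by cutting off the two vector fields far away. Periodic orbits that stay near $K_\ep$ are bounded solutions of \eqref{eq}, so they lie in $K_\ep$. Theorem \ref{katok} now gives
\begin{equation}\label{upper}
\htop(\ep)\le\sum_{k=0}^{q-1}\log\|W_k\| ,
\end{equation}
where $\|\cdot\|$ is the $\ell^2$ operator norm.

The pairs $(2m_{k-1}/T_{k-1},2m_k/T_k)$ form a lattice with cells of area $4/(T_{k-1}T_k)$. The good part of $W_k$ therefore has norm $\sqrt{T_{k-1}T_k}\,(\|\cK_\cC\|+o(1))$. Among the other pairs that occur, $O(1/\ep)$ involve a slow step. By Lemma \ref{inter}, the rest lie within $O(\ep)$ of $\cB$ and outside $\cC$. Altogether there are at most $\frac14T_{k-1}T_k(|\cB\setminus\cC|+o(1))$ such pairs. Estimating their contribution in the Hilbert--Schmidt norm, we get
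\[
\|W_k\|\le\sqrt{T_{k-1}T_k}\,\Big(\|\cK_\cC\|+C_0|\cB\setminus\cC|^{1/2}+o(1)\Big).
\]
Since $C_0$ does not depend on $\cC$, this completes the proof of \eqref{ent}.

\emph{The case $z_+\ge z_-$.} By Lemma \ref{obs}, there are no fast steps if $n_*$ is large. Take $\cC=\emptyset$. Each $W_k$ is then a $2\times2$ matrix with entries at most $2C_0$, and \eqref{upper} gives $\htop(\ep)\le q\log(4C_0)$.

For the lower bound we use stable layers, following the classical idea of \cite{AMP}. Fix $0<\eta<\min\{a_-,z_+,1-a_+,1-z_-\}$. Consider the sequences $b_k\in\{0,1\}$ in which $0$ changes to $1$ only from an odd to an even index, and $1$ changes to $0$ only from an even to an odd index. Maximal blocks of zeros then begin and end at odd indices, and maximal blocks of ones at even indices.

On each block of zeros, let $\overline x=\eta$ between the midpoints of its first and last steps. Continue $\overline x$ outwards along the orbit of $S(a_+)$ through $(\eta,0)$ until it reaches $1$. For small $\ep$ this takes less than half a step. Put $\overline x=1$ elsewhere. Then $\overline x$ is an upper solution. The reflected construction on the blocks of ones gives a lower solution $\underline x$. We have $\underline x\le\overline x$, because $\underline x=0$ on blocks of zeros and $\overline x=1$ on blocks of ones.

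A solution between $\underline x$ and $\overline x$ is at most $\eta$ at the midpoint of each step with $b_k=0$, and at least $1-\eta$ at the midpoint of each step with $b_k=1$. Different sequences thus give uniformly separated orbits. The transition matrix over two steps is $\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$, whose spectral radius is $\big(\frac{1+\sqrt5}2\big)^2$.
\end{proof}

\begin{remark}\label{error}
If $z_+\ge z_-$, Theorem \ref{unlinked} bounds the number of turns on a given step independently of $\ep$. So the conclusions of \cite[Theorems 4.2--4.4]{BDP} fail for large $M$, whatever the points $s_k$. For example, take $a_-=0.3$ and $a_+=0.7$, as in \cite[Figure 4]{BDP}, and $s_k=k$. Then $z_-\approx0.478<0.522\approx z_+$ and $\kappa_k=\sqrt{3/7}<1$. For small $\ep$, no nonconstant solution has even two critical points on one step.

The gap in \cite{BDP} lies in the order of two choices. In Proposition 3.1 there, the numbers $q_\pm$, and with them the time $T_2^*(N)$, are selected after $T_1$, and $T_2^*(N)\to\infty$ as $T_1\to\infty$. The proof of the main theorem uses one value of $T_2^*(M)$ although $T_1$ is of order $1/\ep$.
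\end{remark}

\begin{remark}
Three questions are left open. When $z_+\ge z_-$, we do not determine the exact value of the entropy. When $z_+=z_-$, we do not prove that $\kappa_k'$ is optimal. When $a_-<a_+$ lie on the same side of $1/2$, Theorem \ref{crit} and the lower bound in \eqref{ent} remain valid with the same proofs, but we have not proved the upper bound. In that case fast steps can have junctions close to a saddle, which Lemma \ref{key} does not cover.
\end{remark}

\section{Appendix: two counting tools}

The first tool is a standard form of Rouch\'e's theorem in several variables.

\begin{lemma}\label{rouche}
Let $D=D_1\times\dots\times D_m$ be a closed polydisc, and let $\Theta_1,\dots,\Theta_m$ be holomorphic near $D$. Assume that $\Theta_k(w)\ne0$ whenever $w\in D$ and $w_k\in\partial D_k$. Let $d_k$ be the number of zeros of $\Theta_k$ in $D_k$ as a function of $w_k$, counted with multiplicity. Then the system $\Theta_1=\dots=\Theta_m=0$ has at most $d_1\cdots d_m$ solutions in $D$.
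\end{lemma}

\begin{proof}
By continuity, $d_k$ does not depend on the other variables. The solutions form a compact analytic subset of the interior of $D$. They are therefore finite in number, and each has positive local degree. In each $\Theta_k$, contract the variables other than $w_k$ linearly to the centers of their discs. This homotopy has no zeros on $\partial D$, and it ends at a product map of degree $d_1\cdots d_m$.
\end{proof}

The second is due to Katok \cite{Ka}.

\begin{theorem}\label{katok}
Let $\Phi$ be a $C^2$ diffeomorphism of a compact surface, and let $K$ be a compact invariant set with $\htop(\Phi|_K)>0$. For a neighborhood $U$ of $K$, let $\pi_N$ be the number of fixed points of $\Phi^N$ whose orbits lie in $U$. Then
\[
\htop(\Phi|_K)\le\limsup_{N\to\infty}\frac1N\log\pi_N .
\]
\end{theorem}

\begin{proof}
By the variational principle, $K$ carries ergodic measures of positive entropy arbitrarily close to $\htop(\Phi|_K)$. They are hyperbolic, by Ruelle's inequality for $\Phi$ and $\Phi^{-1}$. By \cite[Theorem S.5.9]{KH}, every neighborhood of the support of such a measure contains horseshoes whose entropy is arbitrarily close to that of the measure, or larger. The entropy of a horseshoe is the growth rate of its periodic points.
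\end{proof}

\end{document}
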